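\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}[1][Proof]{\noindent\textbf{#1:~}}{\hfill\qed\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Nuclear motion on complex potential energy surfaces:
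a derivation from the Coulomb Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The time-dependent Born--Oppenheimer approximation is derived for an
autoionizing state of a molecule with point nuclei, any number of
electrons and exact Coulomb forces. When the state is a simple narrow
resonance $z(X)$, away from thresholds and below double ionization, the
nuclei are shown to evolve with the non self-adjoint Hamiltonian
$-\eps^{2}\Delta+z(X)$. The error is $\cO(\eps^{-\delta}(\eps+\lambda))$
for every $\delta>0$, where $\lambda$ is the size of the perturbation
which turns an embedded eigenvalue into the resonance. This covers the
regime where decay and nuclear motion have the same time scale, and the
classical survival factor is obtained as a consequence.
\end{abstract}

\section{Introduction}

A molecule which is doubly excited, or which has just captured an
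electron, may eject an electron while its nuclei are moving. Since the
sixties this competition has been described by the local complex
potential model (\cite{OMa}\cite{Mil}\cite{BiHe}\cite{MCTu}). With the
nuclei clamped at $X$, the electronic state is a resonance $z(X)$ of width
$\Gamma(X)=-2\Imag z(X)$. The nuclear wave function is then propagated
with
\begin{equation}\label{eq.lcp}
i\eps\partial_{t}u=\big(-\eps^{2}\Delta_{X}+z(X)\big)u\,,
\end{equation}
where $\eps^{2}$ is the ratio of the electronic and nuclear masses. The
loss of norm is read as the probability of ionization. Along a classical
trajectory $X(s)$ this leads to the survival factor
\begin{equation}\label{eq.surv}
\exp\Big(-\frac{1}{\eps}\int_{0}^{t}\Gamma(X(s))\,ds\Big)\,.
\end{equation}
The model is a standard tool for dissociative attachment, Penning
ionization and related processes (see \cite{HRM}\cite{Jag}). Its usual
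derivation neglects the non-adiabatic couplings with the electronic
continuum and then replaces a nonlocal, energy dependent operator by a
function of $X$. These steps are discussed at the formal level in
\cite{CeDo}\cite{Dom}. The surfaces $z(X)$ were defined rigorously by
Simon \cite{SimE} and Hunziker \cite{Hun}, but to our knowledge
\eqref{eq.lcp} has not been derived from the Schr\"odinger equation of the
molecule.

This article gives such a derivation. According to \eqref{eq.surv} the
width has to vanish with $\eps$, for otherwise the state disappears before
the nuclei move. As in the mathematical theory of the Auger effect
\cite{SimA}, the coupling constants $\kappa$ of the Coulomb interactions
are therefore treated as parameters. We work near a value $\kappa_{0}$
where the resonance is an embedded eigenvalue, with eigenvector $\Phi(X)$.
For the full molecular Hamiltonian $H^{\eps}$ and the solution $u(t)$ to
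\eqref{eq.lcp}, we prove
$$
e^{-itH^{\eps}/\eps}\big(\Phi\,u(0)\big)=\Phi\,u(t)
+\cO\big(\eps^{-\delta}(\eps+|\kappa-\kappa_{0}|)\big)\,,\qquad 0\le t\le T\,,
$$
in the $L^{2}$ norm of a region which exhausts the configuration space as
$\eps\to0$. Since $\Gamma=\cO(|\kappa-\kappa_{0}|^{2})$, the main case is
$|\kappa-\kappa_{0}|\sim\sqrt{\eps}$. The level is assumed to be simple
and to avoid the thresholds, and the total energy must not allow the
emission of two electrons. Threshold crossings, degenerate resonances and
times $t\to\infty$ are not treated.

There are two natural starting points, and each one has a defect.
\begin{itemize}
\item In the real space the evolution is unitary, but there is no gap.
Moreover the ansatz $\Phi u$ leaves a remainder of size
$|\kappa-\kappa_{0}|$, which Duhamel's formula divides by $\eps$. The
result cannot be small in norm when a finite part of the wave function is
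radiated.
\item After a complex deformation the resonance is isolated, but the
deformed Hamiltonian is not dissipative and no uniform bound is available
for its propagator.
\end{itemize}
We use the deformation for the electronic problem only, with an angle
$1/L$ which is a small power of $\eps$. The resonant state and its first
adiabatic correctors are built there, with bounds polynomial in $L$. They
are brought back to the real space by a function of the generator of the
deformation. The resulting remainders are not small, but they describe
an electron which is far away and moves outwards. A propagation estimate
for the full molecule shows that this electron does not come back. It
requires no adiabatic approximation for the remaining ion, whose levels
may cross.

The time-dependent Born--Oppenheimer approximation is well understood for
isolated electronic levels (\cite{Hag}\cite{SpTe}\cite{PST}), and
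Martinez and Sordoni \cite{MaSo} have obtained it to all orders with
Coulomb forces. Teufel \cite{Teu} proved a version without gap for
true eigenvalues. In these works the effective Hamiltonian is
self-adjoint, and this is also the case for predissociation \cite{BrMa},
where the decay is due to the nuclei. The closest result is that of Teufel
and Wachsmuth \cite{TeWa}. For smeared nuclei coupled to photons, they
compute the probability of radiative decay along the nuclear motion, in a
regime where it tends to zero. For fixed nuclei, the exponential decay of
perturbed embedded eigenvalues is classical \cite{Hun2}. Resonances driven
by an external slow parameter are studied in \cite{Per}\cite{ASFr}\cite{ElHa}
and, for shape resonances on longer time scales, in \cite{FMN}\cite{HMS}.

Several ingredients of the proof are known. The distortions which move or
fix the nuclei come from \cite{Hun}. The small angle resolvent bound is a
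form of Mourre's estimate \cite{Mou} (see also \cite{EMR}). Faraj, Mantile
and Nier \cite{FMN} used a small angle in an adiabatic expansion, at the
cost of arbitrarily small powers of $\eps$. Truncated resonant states
appear in \cite{Ski}, and the analysis of outgoing states follows the ideas
of Enss \cite{Ens}. We refer to \cite{ReSi}\cite{CFKS}\cite{Zwo} for the
textbook tools.

The article is organized as follows.
\begin{itemize}
\item Section~\ref{se.model} contains the model, the assumptions and an
example.
\item The deformation and the resonance $z(X,\kappa)$ are introduced in
Section~\ref{se.def}.
\item In Section~\ref{se.states} the resonant state and its correctors
are constructed modulo outgoing remainders.
\item Section~\ref{se.prop} shows that these remainders never return to
the molecule.
\item The main result, Theorem~\ref{th.main}, is stated and proved in
Section~\ref{se.adiab}, together with formula \eqref{eq.surv}.
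\item The appendix gathers two localization estimates.
\end{itemize}

\section{The molecular Hamiltonian}\label{se.model}

We consider $N\ge2$ electrons at $x=(x_{1},\dots,x_{N})$ and $M$ nuclei at
$X=(X_{1},\dots,X_{M})$. The coupling constants are
$\kappa=(Z_{1},\dots,Z_{M},g)$, with $Z_{k}>0$ and $g\ge0$. For
$0\le n\le N$, the operator
\begin{equation}\label{eq.Hn}
H_{n}(X,\kappa)=\sum_{j\le n}\Big(-\Delta_{x_{j}}
-\sum_{k}\frac{Z_{k}}{|x_{j}-X_{k}|}\Big)
+\sum_{i<j\le n}\frac{g}{|x_{i}-x_{j}|}
+\sum_{k<l}\frac{Z_{k}Z_{l}}{|X_{k}-X_{l}|}
\end{equation}
acts on $\bigwedge^{n}L^{2}(\R^{3};\C^{2})$. For $n=N$ it is restricted to
a joint eigenspace $\cH$ of the total spin operators $\mathbf{S}^{2}$ and
$\mathbf{S}_{3}$. This space is invariant under complex conjugation. The
molecular Hamiltonian is
$$
H^{\eps}=-\eps^{2}\Delta_{X}+H_{N}(X,\kappa)\quad\text{on }
L^{2}(\R^{3M};\cH)\,,\qquad 0<\eps\le1\,.
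$$
All these operators are self-adjoint on the Sobolev space $H^{2}$.

A value $\kappa_{0}$ is fixed and we set
$$
\lambda=|\kappa-\kappa_{0}|\,,\qquad
\Sigma=\min_{n\le N-2}\ \inf_{X}\ \inf\sigma\big(H_{n}(X,\kappa_{0})\big)\,.
$$
Thus $\Sigma$ is the threshold of double ionization. Let
$\Omega\subset\R^{3M}$ be an open set of configurations with distinct
nuclei. We assume throughout that there are continuous maps
$E:\Omega\to\R$ and $\Phi:\Omega\to\cH$, with $\Phi(X)$ real and
normalized, such that for all $X\in\Omega$
\begin{gather}
\ker\big(H_{N}(X,\kappa_{0})-E(X)\big)=\C\,\Phi(X)\,,\label{eq.hyp1}\\
E(X)<\Sigma\,,\qquad E(X)\notin\sigma\big(H_{N-1}(X,\kappa_{0})\big)\,.
\label{eq.hyp2}
\end{gather}
The case of interest is $E(X)>\inf\sigma(H_{N-1}(X,\kappa_{0}))$, where the
eigenvalue is embedded in the continuum. We put $\Phi=0$ outside $\Omega$.

\begin{remark}
Take $N=M=2$, $\kappa_{0}=(3,2,0)$ and the singlet space, so that
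$\Sigma=0$. As $|X_{1}-X_{2}|\to\infty$, the one-electron levels below
$-\frac12$ converge to the hydrogenic values $-\frac94$, $-1$ and
$-\frac{9}{16}$, with multiplicities $1$, $1$ and $4$. The state with both
electrons in the second orbital has an energy close to $-2$, while the
continuum starts near $-\frac94$. This embedded eigenvalue satisfies
\eqref{eq.hyp1}\eqref{eq.hyp2} on $\Omega=\{|X_{1}-X_{2}|>R_{0}\}$ for
large $R_{0}$.
\end{remark}

\noindent\textbf{Notations:} We write $D_{j}=-i\nabla_{x_{j}}$, and
$\partial_{\mu}$, $1\le\mu\le3M$, for the derivatives in $X$. The scalar
product is antilinear on the left, and $(u,u')=\langle\bar u,u'\rangle$ is
the associated bilinear form. The cut-off
$\chi\in C^{\infty}_{0}(\R^{3};[0,1])$ equals $1$ on $\{|x|\le1\}$ and $0$
on $\{|x|\ge2\}$.

\section{Complex deformation and resonances}\label{se.def}

This section is local around a configuration $Y\in\Omega$. We set
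$\omega=(X,\kappa)$, $\omega_{0}=(Y,\kappa_{0})$ and $E_{0}=E(Y)$. The sign
of $g-g_{0}$ is not restricted here, even when $g_{0}=0$.

\subsection{An analytic family}

We use distortions in the spirit of \cite{Hun}, chosen so that they form a
group. Take real functions $e_{k}$ on $\R^{3}$, each one the product of a
polynomial and $e^{-x^{2}}$, with $e_{k}(Y_{l})=\delta_{kl}$. Set
$$
F_{X}(x)=x+\sum_{k}(X_{k}-Y_{k})e_{k}(x)\,,\qquad
v(x)=x-\sum_{k}Y_{k}e_{k}(x)\,.
$$
Then $F_{X}(Y_{k})=X_{k}$, and the flow $\Theta_{\sigma}$ of $v$ fixes the
$Y_{k}$. With a diffeomorphism $G$ and a vector field $w$ of $\R^{3}$ we
associate
$$
U_{G}\psi(x)=\prod_{j}\big(\det G'(x_{j})\big)^{1/2}\,
\psi\big(G(x_{1}),\dots,G(x_{N})\big)\,,\qquad
A_{w}=\frac12\sum_{j}\big(w(x_{j})\cdot D_{j}+D_{j}\cdot w(x_{j})\big)\,.
$$
We abbreviate $U_{X}=U_{F_{X}}$ and $A=A_{v}=\sum_{j}A^{(j)}$. The unitary
group $e^{i\sigma A}=U_{\Theta_{\sigma}}$ has a norm
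$\cO(e^{C|\sigma|})$ on $H^{2}$. For real parameters define
$$
H(\omega,\sigma)=e^{i\sigma A}U_{X}H_{N}(\omega)U_{X}^{-1}e^{-i\sigma A}\,,
\qquad
\partial_{\mu}+B_{\mu}(X,\sigma)
=e^{i\sigma A}U_{X}\,\partial_{\mu}\,U_{X}^{-1}e^{-i\sigma A}\,.
$$
Finally $\cV$ is the space of real vector fields in
$C^{\infty}_{b}(\R^{3})$ which vanish at the $Y_{k}$.

\begin{lemma}\label{le.family}
The operators $H(\omega,\sigma)\in\mathcal{L}(H^{2},L^{2})$ extend
holomorphically to a complex neighborhood of $(\omega_{0},0)$. So do the
$B_{\mu}$, as first order differential operators with $C^{\infty}_{b}$
coefficients. The same holds for their iterated commutators with
$A_{w_{1}},\dots,A_{w_{k}}$, with uniform bounds when the $w_{i}$ lie in a
bounded subset of $\cV$. For the bilinear form, $H(\omega,\sigma)$ is
symmetric and $B_{\mu}$ is antisymmetric.
\end{lemma}

\begin{proof}
The $e_{k}$ and their derivatives have a Gaussian decay in
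$\{|\Imag x|\le\frac12\langle\Real x\rangle\}$. Hence
$G=F_{X}\circ\Theta_{\sigma}:\R^{3}\to\C^{3}$ is defined for complex
$(X,\sigma)$ near $(Y,0)$. It satisfies $G(Y_{k})=X_{k}$,
$\partial_{\mu}G\in C^{\infty}_{b}$ and $G'=1+\cO(|X-Y|+|\sigma|)$ in
$C^{\infty}_{b}$. Since $e^{i\sigma A}U_{X}=U_{G}$, this proves the claims
for $B_{\mu}$ and for the kinetic energy.

An electronic Coulomb term becomes $[(G(x)-G(y))^{2}]^{-1/2}$, where $y$ is
another electron or $y=Y_{k}$, and $(G(x)-G(y))^{2}/|x-y|^{2}$ is close to
$1$. In both cases a commutator with $A_{w}$ amounts to applying
$w(x)\cdot\nabla_{x}+w(y)\cdot\nabla_{y}$, because $w(Y_{k})=0$. This
derivation preserves the class of differences $b(x)-b(y)$ with
$b'\in C^{\infty}_{b}$. All the commutators are thus $\cO(|x-y|^{-1})$, and
Hardy's inequality applies. The symmetry properties hold for real
parameters and extend by analyticity.
\end{proof}

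\subsection{Resolvent estimates}

Set $H=H(\omega_{0},0)$, $K=-\partial_{\sigma}H(\omega_{0},0)=i[H,A]$, and
let $P$ be the orthogonal projection on $\Phi(Y)$. We first check the Mourre
estimate for our generator $A$.

\begin{lemma}\label{le.mourre}
There are $c,C>0$ such that, for $u\in H^{2}\cap\cH$,
$$
\langle u,Ku\rangle\ge c\|u\|^{2}-C\|(H-E_{0})u\|^{2}-C\|Pu\|^{2}\,.
$$
\end{lemma}

\begin{proof}
Otherwise there are unit vectors $u_{n}$, bounded in $H^{2}$, with
$(H-E_{0})u_{n}\to0$, $Pu_{n}\to0$ and
$\limsup\langle u_{n},Ku_{n}\rangle\le0$. By \eqref{eq.hyp1} they converge
weakly to $0$. Choose $R_{n}\to\infty$ so slowly that
$\|\one_{\{\max_{i}|x_{i}|\le2R_{n}^{2}\}}u_{n}\|\to0$, and set
$$
u_{n}^{j}=\big(1-\chi(x_{j}/R_{n}^{2})\big)\prod_{i\ne j}\chi(x_{i}/R_{n})\,u_{n}\,.
$$
By Lemma~\ref{le.loc}-i), the part of $u_{n}$ where two electrons lie
beyond $R_{n}$ tends to $0$. Hence $u_{n}-\sum_{j}u_{n}^{j}\to0$ in
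$L^{2}$. The $u_{n}^{j}$ are bounded in $H^{2}$ and have disjoint supports.
On $\supp u_{n}^{j}$ the interactions of the $j$-th electron and their
commutators with $A$ tend to $0$. With $K'=i[H_{N-1},A-A^{(j)}]$ acting on
the other electrons, we get
$$
(-\Delta_{x_{j}}+H_{N-1}-E_{0})u_{n}^{j}\to0\,,\qquad
\langle u_{n},Ku_{n}\rangle
=\sum_{j}\langle u_{n}^{j},(-2\Delta_{x_{j}}+K')u_{n}^{j}\rangle+o(1)\,.
$$
The HVZ theorem gives
$\inf\sigma_{ess}(H_{N-1})=\inf\sigma(H_{N-2})\ge\Sigma$. By
\eqref{eq.hyp2}, the spectrum of $H_{N-1}$ in $(-\infty,E_{0}]$ consists of
finitely many eigenvalues $t_{m}<E_{0}$, with projections $\pi_{m}$.
Therefore
$$
u_{n}^{j}-\sum_{m}\pi_{m}u_{n}^{j}\to0\,,\qquad
(-\Delta_{x_{j}}-E_{0}+t_{m})\pi_{m}u_{n}^{j}\to0\,.
$$
The virial theorem gives $\pi_{m}K'\pi_{m}=0$. For $m\ne m'$ the bounded
operator $\pi_{m}K'\pi_{m'}$ commutes with $\Delta_{x_{j}}$, so that
$(t_{m}-t_{m'})\langle\pi_{m}u_{n}^{j},K'\pi_{m'}u_{n}^{j}\rangle\to0$. We
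obtain $\liminf\langle u_{n},Ku_{n}\rangle\ge2\min_{m}(E_{0}-t_{m})>0$,
which is a contradiction. If there is no $t_{m}$, then $u_{n}\to0$, which
is also impossible.
\end{proof}

\begin{lemma}\label{le.res}
There are $c_{0},\theta_{0},C>0$ such that, for real $\omega$ near
$\omega_{0}$, $0<\theta\le\theta_{0}$ and $\zeta$ in
$$
\mathcal{D}_{\theta}=\{|\zeta-E_{0}|<c_{0}\,,\ \Imag\zeta>-c_{0}\theta\}\,,
$$
the operator $H(\omega,i\theta)-iP-\zeta$ is invertible, with
$\|(H(\omega,i\theta)-iP-\zeta)^{-1}\|_{\mathcal{L}(L^{2},H^{2})}\le C/\theta$.
\end{lemma}

\begin{proof}
Let $f=(H(\omega,i\theta)-iP-\zeta)u$ and
$\eta=|\omega-\omega_{0}|+\theta+c_{0}$. We have
$H(\omega,i\theta)=H(\omega,0)-i\theta K+\cO(\theta\eta)$ in
$\mathcal{L}(H^{2},L^{2})$, and $H(\omega,0)$ is self-adjoint. The imaginary
part of $\langle u,f\rangle$ gives
$$
\|u\|\,\|f\|\ge\theta\langle u,Ku\rangle+\|Pu\|^{2}
-C\theta\eta\|u\|_{H^{2}}^{2}\,.
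$$
Moreover $\|u\|_{H^{2}}\le C(\|f\|+\|u\|)$ and
$\|(H-E_{0})u\|\le\|f\|+\|Pu\|+C\eta\|u\|_{H^{2}}$. For small $\eta$,
Lemma~\ref{le.mourre} yields
$\theta\|u\|^{2}\le C\|u\|\|f\|+C\theta\|f\|^{2}$, hence
$\|u\|_{H^{2}}\le C\|f\|/\theta$. The adjoint operator is the complex
conjugate one and satisfies the same estimate.
\end{proof}

\subsection{Resonances}

The resonances of $H_{N}(\omega)$ are the poles of the meromorphic
continuations, from the upper half-plane, of
$\langle a,(H_{N}(\omega)-\zeta)^{-1}b\rangle$. Here $a$ and $b$ range over
the dense set of elements of $\cH$ which are products of a polynomial and
$e^{-|x|^{2}}$. The next proof follows the Aguilar--Balslev--Combes argument
(see \cite{ReSi}, Sec.~XIII.10).

\begin{proposition}\label{pr.z}
For $\theta_{0}$ and then $c_{1}$ small enough, the following holds for real
$\omega$ near $\omega_{0}$.\\
\textbf{i)} $H_{N}(\omega)$ has exactly one resonance $z(\omega)$ in the
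disc $|\zeta-E_{0}|<c_{1}$. It is analytic in $\omega$, with $\Imag z\le0$
and $z(X,\kappa_{0})=E(X)$. For $0<\theta\le\theta_{0}$, the part of
$\mathcal{D}_{\theta}$ in this disc contains no other point of
$\sigma(H(\omega,i\theta))$, and $z(\omega)$ is an algebraically simple
eigenvalue whenever it lies in $\mathcal{D}_{\theta}$.\\
\textbf{ii)} The vectors $\Phi_{\theta}(X)=e^{-\theta A}U_{X}\Phi(X)$ are
defined and uniformly bounded for $|\theta|\le\theta_{0}$, and
$X\mapsto\Phi_{0}(X)\in H^{2}$ is smooth. For $\theta>0$, the Riesz
projection of $H(X,\kappa_{0},i\theta)$ at $E(X)$ is
$\Phi_{\theta}\,(\Phi_{\theta},\cdot)$.
\end{proposition}

\begin{proof}
\textbf{i)} For small $\theta_{0}$, $H(\omega,\sigma)-\zeta$ is invertible
when $|\sigma|\le2\theta_{0}$ and $\zeta$ is near $E_{0}+ic_{0}/2$. Since $P$
has rank one, Lemma~\ref{le.res} shows that
$(H(\omega,i\theta)-\zeta)^{-1}$ is meromorphic in $\mathcal{D}_{\theta}$.
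Analytic continuation from real $\sigma$ gives
\begin{equation}\label{eq.abc}
\langle a,(H(\omega,0)-\zeta)^{-1}b\rangle
=\langle e^{\theta A}a,(H(\omega,i\theta)-\zeta)^{-1}e^{-\theta A}b\rangle
\end{equation}
near $E_{0}+ic_{0}/2$, provided $e^{i\sigma A}a$ and $e^{i\sigma A}b$ are
holomorphic for $|\sigma|<2\theta_{0}$. The right-hand side continues the
left-hand side to $\mathcal{D}_{\theta}$.

Take first $a,b$ with compact spectral support for $A$. These vectors form
a dense space which $e^{\pm\theta A}$ map onto itself. Hence the eigenvalues
of $H(\omega,i\theta)$ in $\mathcal{D}_{\theta}$ are those of
$H(\omega,i\theta_{0})$, with the same multiplicities, and none has a
positive imaginary part. The real ones are the eigenvalues $\zeta$ of
$H(\omega,0)$, and their Riesz projections $\Pi$ satisfy
\begin{equation}\label{eq.proj}
\langle e^{\theta A}a,\Pi e^{-\theta A}b\rangle
=\langle a,\one_{\{\zeta\}}(H(\omega,0))\,b\rangle\,.
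\end{equation}
Thus $E_{0}$ is a simple isolated eigenvalue of
$H(\omega_{0},i\theta_{0})$. Analytic perturbation theory provides
$z(\omega)$, and $z(X,\kappa_{0})=E(X)$ by the continuity of $E$.

Formula \eqref{eq.abc} also applies to the images under $U_{X}$ of the
Gaussian vectors. So $z(\omega)$ is the only possible resonance in the
disc. For a Gaussian vector which is not orthogonal to $\Phi(Y)$, the
residue is nonzero at $\omega_{0}$, hence also nearby.

\textbf{ii)} By \eqref{eq.hyp1} and \eqref{eq.proj}, $U_{X}\Phi(X)$ belongs
to the domains of $e^{\pm\theta A}$ and
$\Pi=\Phi_{\theta}\langle\Phi_{-\theta},\cdot\rangle$. Complex conjugation
changes $A$ into $-A$, so $\Phi_{-\theta}=\overline{\Phi_{\theta}}$ and
$(\Phi_{\theta},\Phi_{\theta})=1$. The relation
$\Pi b=\langle U_{X}\Phi,e^{\theta A}b\rangle\Phi_{\theta}$ shows that
$\Phi_{\theta}$ is continuous in $X$. Since $\Pi$ is smooth in $X$ for
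$\theta=\theta_{0}$, so are $\Phi_{\pm\theta_{0}}$. Now
$$
\Phi_{\theta}=\frac{e^{-\theta A}}{2\cosh\theta_{0}A}\,
(\Phi_{\theta_{0}}+\Phi_{-\theta_{0}})
$$
is bounded and smooth in $L^{2}$. The eigenvalue equation gives the
smoothness of $\Phi_{0}$ in $H^{2}$.
\end{proof}

The definition of resonances does not involve $Y$. After a finite covering,
$z(X,\kappa)$ is therefore defined for $X$ in any given compact subset of
$\Omega$ and $\kappa$ near $\kappa_{0}$. Note also that
$\Phi=U_{X}^{-1}\Phi_{0}$ belongs to $C^{2}(\Omega;L^{2})\cap C(\Omega;H^{2})$.

\section{Resonant states with outgoing remainders}\label{se.states}

A large parameter $L$ is now introduced, with
$$
\theta=\frac1L\,,\qquad\ell=L^{1/4}\,,\qquad\lambda\le\frac{c}{L}\,,
$$
where $c>0$ is small. A quantity is called negligible when its norm is
$\cO(L^{-\infty})$. All the estimates are uniform in $\kappa$ and in $X$
near $Y$. The fields $w_{i}$ range over an arbitrary bounded subset of
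$\cV$. The constants may depend on this subset and on the orders of
differentiation.

\subsection{Estimates at a small angle}

\begin{proposition}\label{pr.Psi}
There are vectors $\Psi_{0},\Psi_{1},\dots,\Psi_{3M}\in H^{2}\cap\cH$,
smooth in $X$, such that
\begin{equation}\label{eq.Psi}
(H(\omega,i\theta)-z)\Psi_{0}=0\,,\qquad
(H(\omega,i\theta)-z)\Psi_{\mu}=\big(\partial_{\mu}+B_{\mu}(X,i\theta)\big)\Psi_{0}\,.
\end{equation}
They satisfy $\|\Psi_{0}-\Phi_{\theta}\|\le CL\lambda$ and, for
$0\le\nu\le3M$,
\begin{equation}\label{eq.Psiest}
\|e^{c\langle x\rangle/L}\partial_{X}^{\alpha}\Psi_{\nu}\|_{H^{2}}
\le CL^{2+|\alpha|}\,,\qquad
\|A_{w_{1}}\cdots A_{w_{k}}\Psi_{\nu}\|_{H^{2}}\le CL^{2}\,.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{a)} Let $\Pi$ and $S$ be the Riesz projection and the reduced
resolvent of $H(\omega,i\theta)$ at $z(\omega)$. Consider first a real point
$\omega_{1}=(X',\kappa_{0})$, where $\Pi=\cO(1)$ by
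Proposition~\ref{pr.z}. Lemma~\ref{le.res} implies $P\Phi_{\theta}\ne0$. If
$\Pi f=0$, we can thus add to $Sf$ a multiple of $\Phi_{\theta}$ and obtain
a solution to $(H(\omega_{1},i\theta)-z)u=f$ with $Pu=0$. This shows
$$
S=(1-\Pi)\big(H(\omega_{1},i\theta)-iP-z\big)^{-1}(1-\Pi)=\cO(L)
\quad\text{in }\mathcal{L}(L^{2},H^{2})\,.
$$
The resolvent $(z-\zeta)^{-1}\Pi+S(1-(\zeta-z)S)^{-1}$ is then $\cO(L)$ on a
circle $|\zeta-E(X')|=c_{2}/L$.

By a Neumann series this bound persists for complex $\omega$ with
$|\omega-\omega_{1}|\le c_{3}/L$. It also persists after conjugation with
$e^{c\langle x\rangle/L}$, since this weight and its bounded approximations
change the operator by $\cO(c/L)$. Contour integration gives $\Pi=\cO(1)$
and $S=\cO(L)$ in $\mathcal{L}(L^{2},H^{2})$, with or without the
conjugation, and $\Pi(\omega)-\Pi(\omega_{1})=\cO(L|\omega-\omega_{1}|)$.

\textbf{b)} Let $\Psi_{0}$ be the eigenvector close to $\Phi_{\theta}(X')$
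with $(\Psi_{0},\Psi_{0})=1$. It is holomorphic in $\omega$, independent of
the choice of $X'$, and $\Pi=\Psi_{0}(\Psi_{0},\cdot)$. For a fixed
compactly supported $b$ close to $\Phi(Y)$ we have
$|(\Psi_{0},b)|\ge\frac12$ and $\Psi_{0}=\Pi b/(\Psi_{0},b)$. Hence
$e^{c\langle x\rangle/L}\Psi_{0}=\cO(1)$ in $H^{2}$. The normalization and
the antisymmetry of $B_{\mu}$ give
$\Pi(\partial_{\mu}+B_{\mu})\Psi_{0}=0$. So \eqref{eq.Psi} holds with
$\Psi_{\mu}=S(\partial_{\mu}+B_{\mu})\Psi_{0}$. Cauchy's inequalities in
balls of radius comparable with $1/L$ yield the first estimate of
\eqref{eq.Psiest}.

\textbf{c)} Let $(H(\omega,i\theta)-z)u=f$. Apply the inequality
$\|u'\|_{H^{2}}\le C\|(H(\omega,i\theta)-z)u'\|+C\|u'\|$ to
$u'=A_{w_{1}}\cdots A_{w_{k}}u$, which is justified by difference quotients
along the flow of $w_{1}$. By Lemma~\ref{le.family}, the commutator terms and
$\|u'\|$ are controlled by the $H^{2}$ norms of shorter products applied to
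$u$. By induction, $\|u'\|_{H^{2}}$ is controlled by $\|u\|$ and the $L^{2}$
norms of products of at most $k$ factors $A_{w_{i}}$ applied to $f$. For
$u=\Psi_{0}$ and complex $\omega$ this gives the bound $\cO(1)$. The
products applied to $(\partial_{\mu}+B_{\mu})\Psi_{0}$ are then $\cO(L)$ in
$L^{2}$, and the bound $\cO(L^{2})$ follows for $u=\Psi_{\mu}$.
\end{proof}

\subsection{Outgoing vectors}

Fix a normalized $\beta\in C^{\infty}_{0}(\{|x|<1\})$ on $\R^{3}$, and set
$$
\beta_{q,p}(x)=L^{-3/4}\beta\Big(\frac{x-q}{L^{1/2}}\Big)e^{ip\cdot x}\,,\qquad
\Lambda=\Big\{(q,p)\in\R^{6}:\ |q|\le L^{11/10},\ |p|\le L^{1/10},\
q\cdot p\ge\frac L2\Big\}\,.
$$
On $\Lambda$ we have $|q|\ge\frac12L^{9/10}$ and $|p|\ge\frac12L^{-1/10}$,
hence
\begin{equation}\label{eq.escape}
|q+2\tau p|\ge\tfrac14L^{-1/10}(L+\tau)\qquad\text{for }\tau\ge0\,.
\end{equation}

\begin{definition}\label{de.out}
An $L$-dependent vector $r\in\cH$ is outgoing when, in
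$L^{2}(\R^{3};\C^{2})^{\otimes N}$,
$$
r=\sum_{j=1}^{N}\int_{\Lambda}\beta_{q,p}(x_{j})\,h_{j,q,p}\,dq\,dp
+r'+\cO(L^{-\infty})\,.
$$
Here $h_{j,q,p}$ does not depend on $x_{j}$, the vector $r'$ is supported
where at least two electrons satisfy $|x_{i}|\ge\ell/2$, and the norms of
$h_{j,q,p}$ and $r'$ are bounded by a power of $L$. For a family $r(X)$, the
decomposition is required to be measurable and uniform in $X$.
\end{definition}

\begin{lemma}\label{le.crit}
Assume that $r\in\cH$ satisfies, for some $m$, some $c>0$ and all $k,n$,
\begin{equation}\label{eq.crit}
\|A_{w_{1}}\cdots A_{w_{k}}(A-L)^{n}r\|\le CL^{m+n/2}\,,\qquad
\|e^{c\langle x\rangle/L}r\|\le CL^{m}\,.
\end{equation}
Then $U_{X}^{-1}r$ is outgoing.
\end{lemma}

\begin{proof}
\textbf{a)} The field $w=\chi(\cdot/11\ell)v$ is $\ell$ times a bounded
element of $\cV$, and $A_{w}=A$ near $\{\max_{i}|x_{i}|\le10\ell\}$.
Expanding $L^{n}r=(A_{w}-(A-L))^{n}r$ there shows that $r$ is negligible on
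this set. Put
$$
u_{j}=\big(1-\chi(x_{j}/5\ell)\big)\prod_{i\ne j}\one_{\{|x_{i}|\le\ell\}}\;r\,.
$$
Up to a negligible term, $r-\sum_{j}u_{j}$ is then supported where two
electrons satisfy $|x_{i}|\ge\ell$.

\textbf{b)} Consider the open set
$\{|x_{j}|>4\ell,\ |x_{i}|<2\ell\text{ for }i\ne j\}$. There
$A-A^{(j)}=A_{w}$ with $w=\chi(\cdot/2\ell)v$, and this operator commutes
with $A$. There also $e\cdot D_{j}=A_{w'}$ for $e\in\R^{3}$, where
$w'=(1-\chi(\cdot/2\ell))e$ is bounded in $\cV$. Since $\ell\le L^{1/2}$,
\eqref{eq.crit} gives
\begin{equation}\label{eq.uj}
\|(A^{(j)}-L)^{n}u_{j}\|\le CL^{m+n/2}\,,\qquad
\|D_{j}^{\alpha}u_{j}\|+\|e^{c\langle x\rangle/L}u_{j}\|\le CL^{m}\,.
\end{equation}

\textbf{c)} Write $u_{j}=\int_{\R^{6}}\beta_{q,p}(x_{j})h_{j,q,p}\,dq\,dp$
with $h_{j,q,p}=(2\pi)^{-3}\int\overline{\beta_{q,p}(x_{j})}u_{j}\,dx_{j}$.
The map $u_{j}\mapsto h_{j}$ is a multiple of an isometry. By the second
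estimate of \eqref{eq.uj}, the regions $|q|>L^{11/10}$ and $|p|>L^{1/10}$
have a negligible contribution. For the remaining $(q,p)$ we have
\begin{equation}\label{eq.packet}
\|(A^{(j)}-q\cdot p)^{n}\beta_{q,p}\|\le CL^{3n/5}\,.
\end{equation}
Indeed, conjugation with $e^{ip\cdot x}$ turns $A^{(j)}-q\cdot p$ into
$A^{(j)}+(v-q)\cdot p$. On the support, $(v-q)\cdot p=\cO(L^{3/5})$ and its
iterated derivatives along $v$ are $\cO(L^{6/5})$, while each derivative of
the window along $v$ costs $L^{3/5}$.

If $q\cdot p<L/2$, then \eqref{eq.packet} and \eqref{eq.uj} show that
$\one_{\{A^{(j)}\ge3L/4\}}\beta_{q,p}$ and $\one_{\{A^{(j)}<3L/4\}}u_{j}$
are negligible. So is $h_{j,q,p}$, and only $\Lambda$ contributes.

Finally $U_{X}^{-1}$ is a tensor product of one-electron unitary operators.
It moves supports by a bounded distance. For $(q,p)\in\Lambda$ it changes
$\beta_{q,p}$ by a negligible term, because $F_{X}(x)-x$ has a Gaussian
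decay.
\end{proof}

\subsection{Return to the real space}

\begin{proposition}\label{pr.phi}
There are vectors $\varphi_{0},\dots,\varphi_{3M}\in H^{2}\cap\cH$ with
$$
\|\varphi_{0}-\Phi\|\le CL\lambda+\cO(L^{-\infty})\,,\qquad
\|\varphi_{\nu}\|_{H^{2}}+\|\partial_{X}^{\alpha}\varphi_{\nu}\|\le CL^{5}
\quad\text{for }|\alpha|\le2\,,
$$
such that $(H_{N}(\omega)-z)\varphi_{0}$ and
$(H_{N}(\omega)-z)\varphi_{\mu}-\partial_{\mu}\varphi_{0}$ are outgoing.
\end{proposition}

\begin{proof}
\textbf{a)} The unbounded operator $e^{\theta A}$, which would undo the
deformation, is replaced by
$$
\cK=e^{\theta A}\vartheta(A)\,,\qquad
\vartheta(a)=\int_{a}^{\infty}e^{-(b-L)^{2}/2L}\frac{db}{\sqrt{2\pi L}}
=\frac{i}{2\pi}\int_{\Imag\sigma=\theta}e^{i\sigma(a-L)-L\sigma^{2}/2}\,
\frac{d\sigma}{\sigma}\,.
$$
The first expression gives $\|\cK\|\le e^{2}$ and
$1-\vartheta(a)\le e^{\theta_{0}a-\theta_{0}L/2}$. Since
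$\Phi_{-\theta_{0}}$ is bounded,
$\cK\Phi_{\theta}-\Phi_{0}=(\vartheta(A)-1)\Phi_{0}$ is negligible. The
second expression gives
\begin{equation}\label{eq.K}
\cK=\int_{\R}\frac{\mathfrak{m}(s)}{s+i\theta}\,e^{isA}\,ds\,,\qquad
\mathfrak{m}(s)=\frac{i\,e^{1+1/2L}}{2\pi}\,e^{-is(L+1)}e^{-Ls^{2}/2}\,.
\end{equation}
In particular $\cK=\cO(L)$ on $H^{2}$. Set
$\varphi_{\nu}=U_{X}^{-1}\cK\Psi_{\nu}$. The stated bounds follow from
Proposition~\ref{pr.Psi} and from
$\partial_{\mu}U_{X}^{-1}=U_{X}^{-1}(\partial_{\mu}+B_{\mu}(X,0))$.

\textbf{b)} The operator $\cK$ does not depend on $X$. By \eqref{eq.Psi},
each remainder is a linear combination of vectors $U_{X}^{-1}r$ with
$$
r=\big(\cT(0)\cK-\cK\cT(i\theta)\big)\Psi_{\nu}\,,\qquad
\cT(\sigma)=H(\omega,\sigma)\ \text{ or }\ B_{\mu}(X,\sigma)\,.
$$
From \eqref{eq.K} and $\cT(0)e^{isA}=e^{isA}\cT(-s)$ we get
$$
r=\int_{\R}\mathfrak{m}(s)\,e^{isA}\,
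\frac{\cT(-s)-\cT(i\theta)}{s+i\theta}\,\Psi_{\nu}\,ds\,.
$$
The pole has disappeared: the quotient is holomorphic in a fixed disc around
$s=0$, uniformly in $\theta$. The part of the integral away from $s=0$ is
$\cO(e^{-cL})$. Up to a negligible term, $r$ is therefore equal to
$$
\int e^{is(A-L)}e^{-Ls^{2}/2}\,y(s)\,ds\,,
$$
where $y$ is smooth and supported in a small fixed interval. By
Lemma~\ref{le.family} and \eqref{eq.Psiest}, the vectors
$A_{w_{1}}\cdots A_{w_{k}}\partial_{s}^{n}y$ and
$e^{c\langle x\rangle/L}y$ are $\cO(L^{2})$.

After integrating by parts, each factor $A-L$ costs at most $L^{1/2}$.
Moreover $A_{w}e^{isA}=e^{isA}A_{w_{s}}$, where the transported field
$w_{s}$ remains in a bounded subset of $\cV$, and
$e^{c\langle x\rangle/2L}e^{isA}e^{-c\langle x\rangle/L}$ is bounded for
small $s$. So the last integral satisfies \eqref{eq.crit} and
Lemma~\ref{le.crit} applies. Its decomposition is explicit, hence measurable
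in $X$.
\end{proof}

\section{Propagation of outgoing states}\label{se.prop}

The nuclei are now allowed to move. We fix $T>0$ and $\delta\in(0,1)$, and
take $L=\eps^{-\delta/5}$, so that negligible means $\cO(\eps^{\infty})$.
From now on $g\ge0$.

\begin{proposition}\label{pr.noreturn}
Let $r(X)$ be an outgoing family on a compact set $\Omega_{0}$ and let
$f\in C^{\infty}_{0}((-\infty,\Sigma);\R)$. For $u\in L^{2}(\Omega_{0})$ and
$0\le t\le T$,
$$
\big\|\one_{\{|x|\le\ell\}}\,e^{-itH^{\eps}/\eps}f(H^{\eps})(r\,u)\big\|
=\cO(\eps^{\infty})\|u\|\,.
$$
\end{proposition}

\begin{proof}
\textbf{a)} Let $\|u\|=1$ and $\tau_{1}=t/\eps$. By Lemma~\ref{le.loc}-ii)
we may insert $\one_{\{|X|\le\ell\}}$ on the left. By duality it suffices to
estimate $\langle\psi(0),ru\rangle$, where
$$
\psi(\tau)=e^{i(\tau_{1}-\tau)H^{\eps}}f(H^{\eps})\,b\,,\qquad0\le\tau\le\tau_{1}\,,
$$
and $b$ is a unit vector supported in $\{|x|\le\ell,\ |X|\le\ell\}$.
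According to Lemma~\ref{le.loc},
\begin{equation}\label{eq.psiloc}
\begin{split}
&\psi(\tau)\text{ is negligible on }\{|X|\ge L^{1/2}\}\cup\{d\ge\ell/4\}\,,\\
&\psi(\tau_{1})\text{ is negligible on }\{|x|\ge L^{1/2}\}\,,
\end{split}
\end{equation}
with the function $d$ of the appendix. This disposes of the term $r'$ of
Definition~\ref{de.out}. The volume of $\Lambda$ is polynomial in $L$. It
thus remains to show that $\langle\psi(0),\xi_{0}\rangle$ is negligible for
$\xi_{0}=\beta_{q,p}(x_{j})h$, where $(q,p)\in\Lambda$ and $h$ is a
normalized function of all the other variables, $X$ included. We work
without the antisymmetry constraint.

\textbf{b)} Let $I$ be the sum of the Coulomb terms which involve $x_{j}$.
Each one is a multiple of $|x_{j}-y|^{-1}$, where $y$ is a nucleus or another
electron. Define $I(\tau)$ by multiplying each term by
$1-\chi((x_{j}-y)/\rho(\tau))$, with
$$
\rho(\tau)=L^{-1/5}(L+\tau)\,.
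$$
Then $|\partial_{x_{j}}^{\alpha}I(\tau)|\le C\rho(\tau)^{-1-|\alpha|}$. Let
$\xi(\tau)$ solve $i\partial_{\tau}\xi=(H^{\eps}-I+I(\tau))\xi$ with
$\xi(0)=\xi_{0}$. The components of
$$
\mathcal{P}=L^{1/2}(D_{j}-p)\,,\qquad\mathcal{Q}=L^{-1/2}(x_{j}-q-2\tau D_{j})
$$
commute with $i\partial_{\tau}-(H^{\eps}-I)$. For $k\ge1$, a $k$-fold
commutator of $I(\tau)$ with these components is bounded by
$$
C\big(L^{-1/2}(L+\tau)\big)^{k}\rho(\tau)^{-1-k}\le\frac{CL^{-1/10}}{L+\tau}\,.
$$
The integral of this bound over $[0,T/\eps]$ is $\cO(1)$. Every product $W$
of components of $\mathcal{P}$ and $\mathcal{Q}$ satisfies
$\|W\xi_{0}\|\le C$ at $\tau=0$. Duhamel's formula and an induction on the
length of $W$ give $\|W\xi(\tau)\|\le C$ for $0\le\tau\le\tau_{1}$.

Since $x_{j}-q-2\tau p=L^{1/2}\mathcal{Q}+2\tau L^{-1/2}\mathcal{P}$, we
obtain for all $k$ and $|\alpha|\le1$
$$
\big\||x_{j}-q-2\tau p|^{k}D_{j}^{\alpha}\xi(\tau)\big\|
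\le CL^{1/10}\big(L^{-1/2}(L+\tau)\big)^{k}\,.
$$
By \eqref{eq.escape}, $\xi(\tau)$ and $D_{j}\xi(\tau)$ are negligible on
$\{|x_{j}|\le8\rho(\tau)\}$. In particular
$\langle\psi(\tau_{1}),\xi(\tau_{1})\rangle$ is negligible.

\textbf{c)} We have
$\partial_{\tau}\langle\psi,\xi\rangle=i\langle\psi,(I-I(\tau))\xi\rangle$,
and Hardy's inequality in the variable $x_{j}$ gives
$\|(I-I(\tau))\xi'\|\le C\|D_{j}\xi'\|$ for any $\xi'$. The contribution of
$\chi(x_{j}/4\rho)\xi$ is therefore negligible by b).

For $\xi'=(1-\chi(x_{j}/4\rho))\xi$, the function $(I-I(\tau))\xi'$ has a
norm $\cO(L^{1/10})$. On its support $|x_{j}|\ge4\rho$, and some other
particle $y$ satisfies $|y|\ge2\rho\ge2L^{4/5}$. Hence either
$|X|\ge L^{1/2}$, or $y$ is an electron and $d\ge\rho$. In both cases $\psi$
is negligible there by \eqref{eq.psiloc}. Integration over $[0,\tau_{1}]$
ends the proof.
\end{proof}

\section{Adiabatic evolution of the nuclei}\label{se.adiab}

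Let $\phi_{t}$ be the Hamiltonian flow of $p_{0}(X,\Xi)=|\Xi|^{2}+E(X)$. The
initial data are localized by a symbol
$a\in C^{\infty}_{0}(\Omega\times\R^{3M})$, for which we assume
\begin{equation}\label{eq.hyp3}
\phi_{t}(\supp a)\subset\Omega\times\R^{3M}\ \text{ for }0\le t\le T\,,\qquad
p_{0}<\Sigma\ \text{ on }\supp a\,.
\end{equation}
Let $\Omega_{0}$ be the compact set of positions reached by these
trajectories, and let $\chi_{0}\in C^{\infty}_{0}(\Omega;[0,1])$ equal $1$
near $\Omega_{0}$. For $\kappa$ near $\kappa_{0}$ the effective Hamiltonian
is
$$
h^{\eps}=-\eps^{2}\Delta_{X}+\chi_{0}(X)\,z(X,\kappa)\,.
$$
Since $\Imag z\le0$, the operators $e^{-ith^{\eps}/\eps}$, $t\ge0$, are
contractions. Symbols are quantized with the left quantization
$a(X,\eps D_{X})$.

\begin{theorem}\label{th.main}
Assume \eqref{eq.hyp1}\eqref{eq.hyp2}\eqref{eq.hyp3}. For
$b\in L^{2}(\R^{3M})$ set
$$
u_{0}=a(X,\eps D_{X})b\,,\qquad u(t)=e^{-ith^{\eps}/\eps}u_{0}\,,\qquad
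\psi(t)=e^{-itH^{\eps}/\eps}(\Phi\,u_{0})\,.
$$
For every $\delta\in(0,1)$ there is a constant $C_{\delta}$ such that
\begin{equation}\label{eq.main}
\sup_{0\le t\le T}\big\|\one_{\{|x|\le\eps^{-\delta/20}\}}
\big(\psi(t)-\Phi\,u(t)\big)\big\|
\le C_{\delta}\,\eps^{-\delta}\big(\eps+|\kappa-\kappa_{0}|\big)\,\|b\|
\end{equation}
for all $b$, all $\eps\in(0,1]$ and all $\kappa$ near $\kappa_{0}$ with
$g\ge0$.
\end{theorem}

\begin{remark}
The cut-off in \eqref{eq.main} removes the emitted electron, which carries
the norm lost by $u(t)$. For $\kappa=\kappa_{0}$ no norm is lost, and the
theorem gives the Born--Oppenheimer approximation for an embedded eigenvalue
with an error $\cO(\eps^{1-\delta})$. No geometric vector potential appears
because $\Phi$ is real.
\end{remark}

\begin{proof}
Let $\|b\|=1$. The estimate is trivial unless $\eps$ is small and
$\lambda\le\eps^{\delta}$. With $L=\eps^{-\delta/5}$ we then have
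$\lambda\le c/L$ and $\ell=\eps^{-\delta/20}$.

\textbf{a)} Set $a_{t}=a\circ\phi_{-t}$ and
$\tilde u(t)=a_{t}(X,\eps D_{X})e^{-ith^{\eps}/\eps}b$. This function is
supported in $\Omega_{0}$, and all the $(\eps\partial_{X})^{\alpha}\tilde u$
are bounded in $L^{2}$. Since $\chi_{0}(z-E)=\cO(\lambda)$ in
$C^{\infty}_{b}$ and $\partial_{t}a_{t}+\{p_{0},a_{t}\}=0$, the symbolic
calculus gives
\begin{equation}\label{eq.egorov}
(\eps\partial_{X})^{\alpha}(h^{\eps}-i\eps\partial_{t})\tilde u
=\cO(\eps^{2}+\eps\lambda)\,,\qquad\text{hence}\qquad
u(t)-\tilde u(t)=\cO(\eps+\lambda)\,.
\end{equation}

\textbf{b)} Take a real $f\in C^{\infty}_{0}((-\infty,\Sigma))$ equal to $1$
near $p_{0}(\supp a)$. Let $h_{0}^{\eps}=-\eps^{2}\Delta_{X}+\chi_{0}E$ and
$\mathcal{J}u=\chi_{1}\Phi u$, where the smooth function $\chi_{1}$ equals
$1$ near $\Omega_{0}$ and is supported in $\{\chi_{0}=1\}$. The regularity of
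$\Phi$ implies
$(H^{\eps}\mathcal{J}-\mathcal{J}h_{0}^{\eps})(h_{0}^{\eps}+i)^{-1}
=\cO(\eps+\lambda)$. The Helffer--Sj\"ostrand formula then gives
$f(H^{\eps})\mathcal{J}-\mathcal{J}f(h_{0}^{\eps})=\cO(\eps+\lambda)$. As
$f(p_{0})=1$ near $\supp a_{t}$, we have
$f(h_{0}^{\eps})\tilde u=\tilde u+\cO(\eps)$. Therefore
\begin{equation}\label{eq.energy}
f(H^{\eps})(\Phi\tilde u)=\Phi\tilde u+\cO(\eps+\lambda)\,.
\end{equation}

\textbf{c)} Cover $\Omega_{0}$ by finitely many neighborhoods where
Proposition~\ref{pr.phi} provides vectors $\varphi_{\nu}^{n}$. With a
subordinate partition of unity $(\varrho_{n})$, set
$\varphi_{\nu}=\sum_{n}\varrho_{n}\varphi_{\nu}^{n}$. Near $\Omega_{0}$ we
have $\sum_{n}(\partial_{\mu}\varrho_{n})\varphi_{0}^{n}
=\sum_{n}(\partial_{\mu}\varrho_{n})(\varphi_{0}^{n}-\Phi)$. Hence
\begin{equation}\label{eq.glued}
(H_{N}-z)\varphi_{0}=r_{0}\,,\qquad
(H_{N}-z)\varphi_{\mu}=\partial_{\mu}\varphi_{0}+r_{\mu}+\cO(L\lambda+\eps)\,,
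\end{equation}
with outgoing families $r_{\nu}$. The approximate solution is
$$
\tilde\psi=\varphi_{0}\tilde u+2\eps\sum_{\mu}\varphi_{\mu}\tilde u_{\mu}\,,
\qquad\tilde u_{\mu}=\eps\partial_{\mu}\tilde u\,.
$$
For $u'$ supported in $\Omega_{0}$ and an electronic vector $\varphi(X)$,
$$
(H^{\eps}-i\eps\partial_{t})(\varphi u')
=\varphi\,(h^{\eps}-i\eps\partial_{t})u'+\big((H_{N}-z)\varphi\big)u'
-2\eps\sum_{\mu}(\partial_{\mu}\varphi)\,\eps\partial_{\mu}u'
-\eps^{2}(\Delta_{X}\varphi)u'\,.
$$
Apply this to each term of $\tilde\psi$. By \eqref{eq.glued} the terms
$2\eps(\partial_{\mu}\varphi_{0})\tilde u_{\mu}$ cancel. With
\eqref{eq.egorov} and its consequence
$(h^{\eps}-i\eps\partial_{t})\tilde u_{\mu}=\cO(\eps)$, we are left with
$$
(H^{\eps}-i\eps\partial_{t})\tilde\psi
=r_{0}\tilde u+2\eps\sum_{\mu}r_{\mu}\tilde u_{\mu}
+\cO\big(L^{5}\eps(\eps+\lambda)\big)\,.
$$

\textbf{d)} Apply $\one_{\{|x|\le\ell\}}f(H^{\eps})$ to Duhamel's formula
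$$
\tilde\psi(t)-e^{-itH^{\eps}/\eps}\tilde\psi(0)
=\frac{i}{\eps}\int_{0}^{t}e^{-i(t-s)H^{\eps}/\eps}
(H^{\eps}-i\eps\partial_{s})\tilde\psi(s)\,ds\,.
$$
By Proposition~\ref{pr.noreturn} the outgoing terms contribute
$\cO(\eps^{\infty})$, and the other ones contribute
$\cO(L^{5}(\eps+\lambda))$. Proposition~\ref{pr.phi}, \eqref{eq.energy} and
\eqref{eq.egorov} give
$$
f(H^{\eps})\tilde\psi(s)=\Phi\,u(s)+\cO\big(L^{5}(\eps+\lambda)\big)
$$
for $s=0$ and $s=t$. Since $L^{5}=\eps^{-\delta}$, this is \eqref{eq.main}.
\end{proof}

We end with the regime where the decay takes place on the nuclear time
scale. The width $\Gamma=-2\Imag z$ is analytic and nonnegative for all real
$\kappa$ near $\kappa_{0}$, and it vanishes at $\kappa_{0}$. For
$\kappa=\kappa_{0}+\sqrt{\eps}\,\kappa'$ we therefore have, locally in
$C^{\infty}(\Omega)$,
$$
\frac{\Gamma(X,\kappa)}{\eps}=\gamma(X)+\cO(\sqrt{\eps})\,,\qquad
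\gamma(X)=\frac12\frac{d^{2}}{ds^{2}}\Gamma(X,\kappa_{0}+s\kappa')\Big|_{s=0}\,.
$$

\begin{corollary}\label{co.surv}
In Theorem~\ref{th.main} take $\kappa=\kappa_{0}+\sqrt{\eps}\,\kappa'$ and
$\delta<\frac12$. Assume that $b$ remains bounded as $\eps\to0$ and that
$u_{0}$ has the semiclassical measure $\mathfrak{w}$. Let $X(s;y)$ be the
position of $\phi_{s}(y)$. Then, for $0\le t\le T$,
$$
\lim_{\eps\to0}\big\|\one_{\{|x|\le\eps^{-\delta/20}\}}\psi(t)\big\|^{2}
=\int\exp\Big(-\int_{0}^{t}\gamma\big(X(s;y)\big)\,ds\Big)\,d\mathfrak{w}(y)\,.
$$
\end{corollary}

\begin{proof}
The norm of $\one_{\{|x|>R\}}\Phi(X)$ tends to $0$ as $R\to\infty$,
uniformly on $\Omega_{0}$. By \eqref{eq.main} and \eqref{eq.egorov} it
suffices to compute the limit of $\|u(t)\|^{2}$. Let $\tilde a$ be a smooth
cut-off equal to $1$ near $\supp a$ and supported in a small neighborhood of
this set. For $0\le s\le t$ define a symbol $k_{s}$ by
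$$
k_{s}(\phi_{s}(y))=\tilde a(y)\exp\Big(-\int_{s}^{t}\gamma\big(X(s';y)\big)\,ds'\Big)\,.
$$
It solves $\partial_{s}k_{s}+\{p_{0},k_{s}\}=\gamma k_{s}$, so that
$\frac{d}{ds}\langle u(s),k_{s}(X,\eps D_{X})u(s)\rangle=\cO(\sqrt{\eps})$.
At $s=t$ the symbol equals $1$ near $\supp a_{t}$, and the scalar product is
$\|u(t)\|^{2}+\cO(\sqrt{\eps})$ by \eqref{eq.egorov}. At $s=0$ it converges
to the stated integral, because $\mathfrak{w}$ is carried by $\supp a$.
\end{proof}

\appendix
\section{Localization below the double ionization threshold}

Let $d(x,X)$ be the second largest of the $N$ numbers
$\min_{k}|x_{j}-X_{k}|$. It is a Lipschitz function, which is large when two
electrons are far from all the nuclei. The proof of the first estimate below
follows Griesemer \cite{Gri}.

\begin{lemma}\label{le.loc}
Let $f\in C^{\infty}_{0}((-\infty,\Sigma))$. The following bounds are uniform
for $0<\eps\le1$ and $\kappa$ near $\kappa_{0}$ with $g\ge0$.\\
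\textbf{i)} $\|e^{cd}f(H^{\eps})\|\le C$ for some $c>0$, and the same holds
for $H_{N}(X,\kappa)$ with fixed $X$.\\
\textbf{ii)} For every $k\in\mathbb{N}$ and $|t|\le T$,
$$
\|\langle x\rangle^{k}f(H^{\eps})\langle x\rangle^{-k}\|
+\|\langle X\rangle^{k}e^{-itH^{\eps}/\eps}f(H^{\eps})\langle X\rangle^{-k}\|
\le C_{k,T}\,.
$$
\end{lemma}

\begin{proof}
\textbf{i)} Hardy's inequality gives
$\pm(H_{n}(X,\kappa)-H_{n}(X,\kappa_{0}))\le C\lambda(H_{n}(X,\kappa_{0})+C)$
uniformly in $X$. Hence $H_{n}(X,\kappa)\ge\Sigma-C\lambda$ for $n\le N-2$.
Take a quadratic partition of unity which places each electron either within
$2R$ of some nucleus or at distance at least $R$ from all of them. On a piece
with two or more distant electrons, drop their kinetic energy and their
repulsions. The form is then bounded from below by $\Sigma-C\lambda-C/R$,
because the cut-off is symmetric in the remaining electrons. The other
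pieces are supported in $\{d\le2R\}$.

For large $R$ and $C_{0}$ and small $\lambda$, the IMS formula thus gives
$$
\tilde H=H^{\eps}+C_{0}\one_{\{d\le2R\}}\ge\sup(\supp f)+c'\,,\qquad c'>0\,.
$$
So $f(\tilde H)=0$, and the Helffer--Sj\"ostrand formula writes $f(H^{\eps})$
as an integral of
$(\tilde H-\zeta)^{-1}C_{0}\one_{\{d\le2R\}}(H^{\eps}-\zeta)^{-1}$ over
$\Real\zeta\in\supp f$. For small $c$ the operator
$e^{cd}(\tilde H-\zeta)^{-1}e^{-cd}$ is uniformly bounded there, since the
conjugation lowers the real part of the form by $\cO(c^{2})$. The proof for
fixed $X$ is the same.

\textbf{ii)} The operators $\nabla_{x}$ and $\eps\nabla_{X}$ are uniformly
bounded relative to $(H^{\eps}+C)^{1/2}$. Let
$f_{1}\in C^{\infty}_{0}(\R)$. By the Helffer--Sj\"ostrand formula, the
$k$-fold commutators of $f_{1}(H^{\eps})$ with components of $x$ are
$\cO(1)$, and those with components of $X$ are $\cO(\eps^{k})$. This gives
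the first bound. Now choose $f_{1}$ real with $f_{1}(s)=s$ on $\supp f$, so
that
$e^{-itH^{\eps}/\eps}f(H^{\eps})=e^{-itf_{1}(H^{\eps})/\eps}f(H^{\eps})$. By
Duhamel's formula, all the iterated commutators of
$e^{-itf_{1}(H^{\eps})/\eps}$ with $X$ are bounded for $|t|\le T$.
\end{proof}

\end{document}
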